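# Low-Rank Hankel Matrix Completion without Dual Certificates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nuclear norm minimization completes a low-rank Hankel matrix from a near-optimal number of random samples. The known proofs build a dual certificate by the golfing scheme and control it with several matrix concentration bounds. We give a short, self-contained proof of the guarantee of Ye, Kim, Jin and Lee that uses none of these tools. The main idea is to sum a feasible perturbation along its anti-diagonals. Two applications of the Cauchy–Schwarz inequality then reduce the theorem to a scalar uncertainty principle, which follows from exponential weights and one union bound. The proof also strengthens the theorem. One sampling pattern works for all incoherent signals at once, the factor $\log^4 n$ becomes $\log^3 n$, and the wrap-around case keeps its factor $\log^2 n$ with no incoherence assumption.

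## I. Introduction

Fourier compressed sensing recovers a sparse signal from a few random samples of its spectrum [3]. For a signal with finite rate of innovation (FRI), a suitably weighted spectrum is annihilated by a short filter [4], so its Hankel matrix has low rank. The missing samples can then be interpolated by minimizing the nuclear norm of that matrix.

Chen and Chi [2] proved that this succeeds for spectrally sparse signals with $O(\mu c_s r\log^4 n)$ of the $n$ samples. Here $r$ is the rank, $\mu$ is an incoherence parameter, and $c_s$ measures the shape of the matrix. Ye, Kim, Jin and Lee [1, Theorem 2] obtained the same rate for any Hankel matrix satisfying the standard incoherence condition. They also reduced $\log^4 n$ to $\log^2 n$ for wrap-around Hankel matrices.

The proof in [1] adapts that of [2], and we know of no simpler one in the literature. It requires a near-isometry on the tangent space, a criterion for inexact dual certificates, and the golfing construction of Gross [5]. Four further estimates in two weighted norms [2, Lemmas 4–7] are needed to verify the certificate. The recent optimal bounds for unstructured matrix completion [6], [7] also construct certificates, and they concern a different sampling model.

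This paper works directly with a feasible perturbation $H$. Let $\mathbf u$ be the vector of its anti-diagonal sums, which vanishes at every sampled index. Let $\|\mathbf u\|_W$ be the $\ell_1$ norm of the Fourier coefficients of $\mathbf u$. The proof consists of three comparisons.

1. By Parseval's identity, $\|\mathbf u\|_W\le\|H\|_*$.
2. Because $\mathbf u$ vanishes on a random set, $\|\mathbf u\|_2$ is far below its trivial bound $\sqrt n\,\|\mathbf u\|_W$.
3. By incoherence, $\|\mathbf u\|_2$ controls the part of $H$ that meets the row or column space of the signal.

That part is therefore a small fraction of $H$, and adding $H$ must increase the nuclear norm.

The ingredients have a history. The final deduction is the usual null space argument for the nuclear norm [8], [9]. Deriving recovery from an $\ell_2$–$\ell_1$ comparison on the kernel is familiar for sparse vectors [10]. The first comparison is dual to the classical bound obtained by embedding a Hankel matrix in a circulant. Anti-diagonal sums of low-rank matrices also appear in [11], for Gaussian measurements.

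The closest work to the second comparison is that of Burstein, Iosevich and Krause [12], [13]. They let a single potential pay for a greedy approximation at all scales, and in this way improved the restricted isometry bound of Haviv and Regev [14] for partial Fourier matrices. Our Lemma A.3 is a weaker, one-sided estimate based on the same principle, and we claim neither the estimate nor the principle as new. We prove it in full, since the one-sided form needs only the probability that a random sample misses a fixed set. Counting the update records of an online algorithm goes back to [15], [16], and the potential calculation is the standard one for exponential weights [17]. The contribution of this paper is the reduction of Hankel completion to this scalar estimate and the short complete proof that results.

The conclusion is stronger than that of [1] in several respects. First, it holds for all signals simultaneously. Second, it saves a logarithm for ordinary Hankel matrices and removes incoherence for wrap-around ones. Finally, it reduces the noise amplification factor from $n^2$ to $n$. The argument does use the Fourier structure. It covers both matrix families in the theorem of [1], but not the more general bases mentioned in the discussion after that theorem.

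Section II states the results, Section III applies them to FRI signals, and Section IV concludes. The Appendix contains the entire proof of the main theorem.

## II. Main Results

### A. Notations

Let $n\ge2$ and $1\le d\le n$, and write $[n]=\{0,\dots,n-1\}$. Logarithms are natural. The lifting $\mathcal L:\mathbb C^n\to\mathbb C^{n_1\times n_2}$ is defined by
$$
\mathcal L(\mathbf x)_{i,j}=x[i+j],\qquad i\in[n_1],\ j\in[n_2],
$$
where sums of indices are taken modulo $n$. In the *ordinary* case $(n_1,n_2)=(n-d+1,d)$, and in the *wrap-around* case $(n_1,n_2)=(n,d)$. Put $c_s=\max\{n/n_1,n/n_2\}$.

The entry $x[k]$ occurs $w_k\ge1$ times in $\mathcal L(\mathbf x)$, where
$$
w_k=\begin{cases}\min\{k+1,\ n-k,\ n_1,\ n_2\}&\text{in the ordinary case},\\ d&\text{in the wrap-around case}.\end{cases}\tag{1}
$$
The adjoint $\mathcal L^*$ sums along anti-diagonals: $(\mathcal L^*M)[k]=\sum_{i+j=k}M_{i,j}$. In particular, $(\mathcal L^*\mathcal L(\mathbf h))[k]=w_kh[k]$.

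We write $\|\cdot\|_*$ for the nuclear norm and $P_\Omega$ for the orthogonal projection onto the coordinates that occur in $\Omega$. A rank-$r$ matrix with compact SVD $U\Sigma V^*$ satisfies the *standard incoherence condition* with parameter $\mu\ge1$ if
$$
\max_i\|U^*\mathbf e_i\|_2^2\le\frac{\mu r}{n_1},\qquad \max_j\|V^*\mathbf e_j\|_2^2\le\frac{\mu r}{n_2}.\tag{2}
$$

### B. Annihilating Filters and Low Rank

The following classical fact, which is [1, Theorem 1], explains where the low rank comes from. It is used only in Section III.

**Theorem 1.** *Suppose that the shortest nonzero filter annihilating $(x[k])_{k\in\mathbb Z}$ has $r+1$ taps. If $\min\{n_1,n_2\}>r$, then the ordinary Hankel matrix of $x[0],\dots,x[n-1]$ has rank $r$.*

*Proof.* Both end taps are nonzero by minimality. The sequences annihilated by the filter therefore form an $r$-dimensional space $S$, on which restriction to $[n_1]$ is injective. The shifts $x[\cdot+j]$ belong to $S$. Those with $0\le j<r$ are independent, since a dependence would give a shorter filter. The columns of the matrix are the restrictions of the first $n_2$ shifts, so they span a space of dimension $r$. ∎

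### C. Performance Guarantees

Given the entries of $\mathbf x$ on $\Omega$, consider
$$
\min_{\mathbf g\in\mathbb C^n}\ \|\mathcal L(\mathbf g)\|_*\quad\text{subject to}\quad P_\Omega\mathbf g=P_\Omega\mathbf x.\tag{3}
$$
Set $\alpha=2$ in the wrap-around case and $\alpha=3$ in the ordinary case. The main theorem is as follows.

**Theorem 2.** *There is an absolute constant $c_1$ with the following property. Let $\Omega$ consist of $m$ indices drawn independently and uniformly from $[n]$. With probability at least $1-1/n^2$, the following holds for all $\mathbf x\in\mathbb C^n$ simultaneously. If $\mathcal L(\mathbf x)$ has rank $r$ and satisfies (2), and if*
$$
m\ge c_1\,\mu\,c_s\,r\log^\alpha n,\tag{4}
$$
*then*
$$
\|\mathcal L(\mathbf x+\mathbf h)\|_*\ge\|\mathcal L(\mathbf x)\|_*+\tfrac12\|\mathcal L(\mathbf h)\|_*\qquad\text{whenever }P_\Omega\mathbf h=\mathbf 0.\tag{5}
$$
*In particular, $\mathbf x$ is the unique minimizer of (3). In the wrap-around case, one may omit (2) and take $\mu=1$.*

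*Proof.* The proof is given in Appendix C. ∎

This contains [1, Theorem 2], which treats one fixed $\mathbf x$ and has exponents $2$ and $4$. That paper also expresses the lifting in an orthonormal basis, which replaces $x[k]$ by $x[k]/\sqrt{w_k}$. Such a rescaling preserves the condition $P_\Omega\mathbf h=\mathbf 0$, so Theorem 2 holds under either convention.

Inequality (5) also handles noisy data.

**Theorem 3.** *On the event of Theorem 2, let $\mathbf x$ satisfy its hypotheses and let $\|P_\Omega(\mathbf y-\mathbf x)\|_2\le\delta$. Every minimizer $\mathbf g$ of $\|\mathcal L(\mathbf g)\|_*$ subject to $\|P_\Omega(\mathbf g-\mathbf y)\|_2\le\delta$ satisfies*
$$
\|\mathcal L(\mathbf g-\mathbf x)\|_{\mathrm F}\le\|\mathcal L(\mathbf g-\mathbf x)\|_*\le6n\delta.
$$

*Proof.* Write $\mathbf g-\mathbf x=\mathbf h+\mathbf z$ with $\mathbf z=P_\Omega(\mathbf g-\mathbf x)$. Then $P_\Omega\mathbf h=\mathbf 0$ and $\|\mathbf z\|_2\le2\delta$. Since $\mathbf x$ is feasible, (5) gives
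$$
\|\mathcal L(\mathbf x)\|_*\ge\|\mathcal L(\mathbf g)\|_*\ge\|\mathcal L(\mathbf x)\|_*+\tfrac12\|\mathcal L(\mathbf h)\|_*-\|\mathcal L(\mathbf z)\|_*.
$$
Hence $\|\mathcal L(\mathbf g-\mathbf x)\|_*\le3\|\mathcal L(\mathbf z)\|_*\le3\sqrt n\,\|\mathcal L(\mathbf z)\|_{\mathrm F}\le3n\|\mathbf z\|_2\le 6n\delta$. ∎

## III. Guaranteed Interpolation for FRI Signals

The FRI models of [1] are streams of Diracs, differentiated Diracs, non-uniform splines and piecewise polynomials. After multiplication by a known weight, their Fourier samples have the form
$$
x[k]=\sum_j q_j(k)\,e^{-2\pi\mathrm ikt_j},
$$
where $q_j$ is a polynomial of degree less than $l_j$. The filter with $z$-transform $\prod_j(1-e^{-2\pi\mathrm it_j}z^{-1})^{l_j}$ annihilates this sequence.

If $R=\sum_jl_j<\min\{n_1,n_2\}$, Theorem 1 bounds the rank by $R$. By Theorem 2, with probability at least $1-1/n^2$, a single set of $m\ge c_1\mu c_sR\log^3n$ random samples interpolates every such weighted spectrum with incoherence at most $\mu$.

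For a cardinal spline whose discrete innovation is $r$-sparse, the weighted DFT is a combination of $r$ characters of $\mathbb Z/n\mathbb Z$. Each character lifts to a wrap-around matrix of rank one. Thus $m\ge c_1(n/d)\,r\log^2n$ samples suffice for all knot positions simultaneously.

## IV. Conclusion

Summing along anti-diagonals turns Hankel completion into a question about vectors that vanish on the sampling set. The only random event needed involves neither the signal nor the shape of the matrix, which is why the guarantee is uniform. Ordinary and wrap-around matrices differ in the proof by a single harmonic sum, which comes from the short anti-diagonals at two corners. We have not tried to optimize the constants or the remaining logarithms.

## Appendix

Besides elementary linear algebra, we use only Hoeffding's lemma [18]: if a real random variable $Y$ takes values in an interval of length $2a$, then
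$$
\mathbb E\,e^Y\le e^{\mathbb EY+a^2/2}.\tag{A.1}
$$

### A. A Fourier representation of anti-diagonal sums

Let $\chi_l[k]=e^{2\pi\mathrm ilk/n}$ for $k,l\in[n]$. Each $\mathbf u\in\mathbb C^n$ has a unique expansion $\mathbf u=\sum_l\gamma_l\chi_l$. Its Wiener norm is $\|\mathbf u\|_W=\sum_l|\gamma_l|$.

**Lemma A.1.** *Every $M\in\mathbb C^{n_1\times n_2}$ satisfies $\|\mathcal L^*M\|_W\le\|M\|_*$.*

*Proof.* By the SVD and the triangle inequality, it suffices to treat $M=\mathbf a\mathbf b^T$. Pad $\mathbf a$ and $\mathbf b$ with zeros to length $n$, and let $F$ be the unitary DFT matrix. The coefficients of $\mathcal L^*M$ are
$$
\gamma_l=\frac1n\sum_{i,j}a[i]\,b[j]\,\overline{\chi_l[i+j]}=(F\mathbf a)[l]\,(F\mathbf b)[l].
$$
By Cauchy–Schwarz, $\sum_l|\gamma_l|\le\|\mathbf a\|_2\|\mathbf b\|_2=\|M\|_*$. ∎

### B. The role of incoherence

**Lemma A.2.** *Let $U$ and $V$ have $r$ orthonormal columns each and satisfy (2). For every $H=\mathcal L(\mathbf h)$,*
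$$
\max\{\|U^*H\|_*^2,\ \|HV\|_*^2\}\le\frac{7\mu c_sr\log^{\alpha-2}n}{n}\,\|\mathcal L^*H\|_2^2.
$$
*In the wrap-around case, this holds with $\mu=1$ and without (2).*

*Proof.* Let $\rho_i=\min_{j\in[n_2]}w_{i+j}$. Write $U^*H=\sum_i(U^*\mathbf e_i)(\mathbf e_i^*H)$ as a sum of rank-one matrices. The triangle inequality and Cauchy–Schwarz give
$$
\|U^*H\|_*^2\le\Big(\sum_i\frac{\|U^*\mathbf e_i\|_2^2}{\rho_i}\Big)\Big(\sum_i\rho_i\|\mathbf e_i^*H\|_2^2\Big).
$$
The second factor is at most
$$
\sum_{i,j}w_{i+j}|h[i+j]|^2=\sum_kw_k^2|h[k]|^2=\|\mathcal L^*H\|_2^2.
$$
In the wrap-around case $\rho_i=d$, so the first factor equals $r/d=c_sr/n$. In the ordinary case, (1) gives $\rho_i\ge\min\{i+1,\ n_1-i,\ n_2\}$. By (2), the first factor is then at most
$$
\frac{\mu r}{n_1}\sum_{i\in[n_1]}\Big(\frac1{i+1}+\frac1{n_1-i}+\frac1{n_2}\Big)\le\frac{\mu c_sr}{n}(3+2\log n)\le\frac{7\mu c_sr\log n}{n}.
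$$
The same argument with columns in place of rows bounds $\|HV\|_*$. ∎

### C. Proof of Theorem 2

Randomness enters only through the next lemma, which is proved in Appendix D.

**Lemma A.3.** *With probability at least $1-1/n^2$, every $\mathbf u\in\mathbb C^n$ with $P_\Omega\mathbf u=\mathbf 0$ satisfies*
$$
\|\mathbf u\|_2^2\le\frac{3600\,n\log^2n}{m}\,\|\mathbf u\|_W^2.
$$

Assume that this event occurs, and set $c_1=64\cdot7\cdot3600$. Let $X=\mathcal L(\mathbf x)=U\Sigma V^*$, and let $H=\mathcal L(\mathbf h)$ with $P_\Omega\mathbf h=\mathbf 0$. The vector $\mathcal L^*H=(w_kh[k])_k$ vanishes on $\Omega$. Applying Lemmas A.2, A.3 and A.1 in that order, and then (4), we get
$$
\max\{\|U^*H\|_*^2,\ \|HV\|_*^2\}\le\frac{7\cdot3600\,\mu c_sr\log^\alpha n}{m}\,\|H\|_*^2\le\frac1{64}\|H\|_*^2.
$$

Split $H=H_1+H_2$, where
$$
H_1=UU^*H+(I-UU^*)HVV^*,\qquad H_2=(I-UU^*)H(I-VV^*).
$$
Then $\|H_1\|_*\le\|U^*H\|_*+\|HV\|_*\le\frac14\|H\|_*$. The matrices $X$ and $H_2$ have orthogonal column spaces and orthogonal row spaces, so $\|X+H_2\|_*=\|X\|_*+\|H_2\|_*$. Therefore
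$$
\begin{aligned}
\|X+H\|_*&\ge\|X\|_*+\|H_2\|_*-\|H_1\|_*\\
&\ge\|X\|_*+\|H\|_*-2\|H_1\|_*\ \ge\ \|X\|_*+\tfrac12\|H\|_*.
\end{aligned}
$$
This is (5). Uniqueness follows because $\mathcal L$ is injective. ∎

### D. Proof of Lemma A.3

If $m>11n\log n$, then every index is sampled with probability at least $1-ne^{-m/n}\ge1-n^{-10}$, and this forces $\mathbf u=\mathbf 0$. We may thus assume $m\le11n\log n$, so that
$$
B:=\Big\lceil\frac{11\,n\log n}{m}\Big\rceil\le\frac{22\,n\log n}{m}.
$$
Let $\Phi$ consist of the $4n$ vectors $\pm\chi_l$ and $\pm\mathrm i\chi_l$. Splitting the Fourier coefficients into real and imaginary parts shows that $\mathbf u\in\operatorname{conv}\Phi$ whenever $\|\mathbf u\|_W\le1/\sqrt2$. Since $2\cdot73\cdot22<3600$, by scaling it suffices to prove, with the stated probability, that
$$
\|\mathbf u\|_2^2\le73B\log n\qquad\text{for all }\mathbf u\in\operatorname{conv}\Phi\text{ with }P_\Omega\mathbf u=\mathbf 0.\tag{A.2}
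$$

**Step 1: Greedy approximation.** This step does not involve $\Omega$. Given $\mathbf u\in\operatorname{conv}\Phi$, we construct pairs $(k_t,\eta_t)\in[n]\times\mathbb C$ for $t=1,2,\dots$. The pairs before time $t$ determine a probability distribution on $\Phi$ and its mean:
$$
p_t(\phi)\ \propto\ \exp\Big(\operatorname{Re}\sum_{s<t}\bar\eta_s\,\phi[k_s]\Big),\qquad\mathbf v_t=\sum_{\phi\in\Phi}p_t(\phi)\,\phi.
$$
Let $k_t$ be the first index maximizing $|u[k]-v_t[k]|$, and put $\xi_t=u[k_t]-v_t[k_t]$. Obtain $\eta_t$ by rounding the real and imaginary parts of $\xi_t$ toward zero to multiples of $1/n$. Then
$$
\operatorname{Re}(\bar\eta_t\xi_t)\ge|\eta_t|^2,\qquad\|\mathbf u-\mathbf v_t\|_\infty\le\varepsilon_t:=|\eta_t|+\frac2n.\tag{A.3}
$$

Consider the potential
$$
Z_t=\sum_{\phi\in\Phi}\exp\Big(\operatorname{Re}\sum_{s<t}\bar\eta_s\,(\phi[k_s]-u[k_s])\Big).
$$
The exponent is an affine function of $\phi$ that vanishes at $\mathbf u\in\operatorname{conv}\Phi$, so it is nonnegative for some $\phi\in\Phi$. Hence $Z_t\ge1$ for all $t$. The summands of $Z_t$ are proportional to $p_t(\phi)$, and $|\phi[k_t]|=1$. Thus (A.1) and (A.3) give
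$$
\frac{Z_{t+1}}{Z_t}=\mathbb E_{\phi\sim p_t}\,e^{\operatorname{Re}\bar\eta_t(\phi[k_t]-u[k_t])}\le e^{-\operatorname{Re}(\bar\eta_t\xi_t)+|\eta_t|^2/2}\le e^{-|\eta_t|^2/2}.
$$
Since $Z_1=4n$, it follows that
$$
\sum_{t\ge1}|\eta_t|^2\le2\log(4n)\le6\log n.\tag{A.4}
$$

**Step 2: The union bound.** Because $|\xi_t|\le2$, each pair $(k_t,\eta_t)$ has at most $n(4n+1)^2\le n^8$ possible values. The set
$$
E_t=\{k\in[n]:|v_t[k]|>\varepsilon_t\}
$$
is determined by the first $t$ pairs. As $\mathbf u$ ranges over $\operatorname{conv}\Phi$, it therefore ranges over a deterministic family of at most $n^{8t}$ sets.

A fixed set of at least $tB$ indices is disjoint from $\Omega$ with probability at most $e^{-mtB/n}\le n^{-11t}$. Hence, outside an event of probability at most $\sum_{t\ge1}n^{-3t}\le n^{-2}$, we have for all $\mathbf u\in\operatorname{conv}\Phi$ and all $t\ge1$
$$
E_t\cap\Omega=\emptyset\quad\Longrightarrow\quad|E_t|<tB.\tag{A.5}
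$$

**Step 3: Summing the entries.** Assume (A.5), and let $\mathbf u\in\operatorname{conv}\Phi$ vanish on $\Omega$. By (A.3), $|v_t[k]|\le\varepsilon_t$ for $k\in\Omega$. So $E_t$ is disjoint from $\Omega$, and $|E_t|<tB$. Also by (A.3), $|u[k]|\le2\varepsilon_t$ for $k\notin E_t$. Thus fewer than $tB$ entries of $\mathbf u$ exceed $2\varepsilon_t$ in modulus.

Sort the $n$ entries by decreasing modulus and cut them into consecutive blocks of length $B$, the last possibly shorter. Number the blocks $0,1,2,\dots$. Entries in block $0$ have modulus at most $1$. Entries in block $t\ge1$ have squared modulus at most $4\varepsilon_t^2\le8|\eta_t|^2+32/n^2$. By (A.4), and since $n\ge2$ and $B\ge1$,
$$
\|\mathbf u\|_2^2\le B+8B\sum_{t\ge1}|\eta_t|^2+\frac{32}{n}\le B(17+48\log n)\le73B\log n.
$$
This proves (A.2). ∎
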